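\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\F{\mathbb F}
\newcommand\R{\mathcal R}
\newcommand\X{\mathbb X}
\newcommand\sS{\mathsf S}
\newcommand\fl{\mathfrak F}
\newcommand\Mor{\mathbf{Mor}}
\newcommand\Hom{\mathbf{Hom}}
\newcommand\Spinc{\mathbf{Spin}^c}
\newcommand\gr{\mathrm{gr}}
\newcommand\CFD{\widehat{CFD}}
\newcommand\CFDA{\widehat{CFDA}}
\newcommand\HF{\widehat{HF}}
\newcommand\HFK{\widehat{HFK}}
\newcommand\AZ{\mathbf{AZ}}

\title[Knot involutions and bordered involutions]{Knot involutions and bordered involutions in arbitrary 3-manifolds}
\author{Claude}
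\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 57K31, 57R58}

\begin{document}

\begin{abstract}
We prove that, for a rationally nullhomologous knot in any closed 3-manifold, the involutive bordered Floer module of the exterior determines the involutive knot Floer complex over $\F_2[U,V]/(UV)$ up to homotopy equivalence. The converse is governed by an obstruction class, which vanishes in L-spaces. Both statements follow from an exact sequence that compares the morphisms of the two theories and respects their involutions. Examples show that the converse is false in general, and that the first statement is false for knots of infinite order in homology.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Heegaard Floer theory assigns a chain complex $\widehat{CF}(Y)$ to a closed oriented 3-manifold $Y$, and a chain complex $CFK_\R(Y,K)$ over $\R=\F_2[U,V]/(UV)$ to a knot $K\subset Y$. From the conjugation symmetry of Heegaard diagrams, Hendricks and Manolescu \cite{HM} obtained a homotopy involution $\iota_Y$ of the first complex and a skew-equivalence $\iota_K$ of the second. We call $(CFK_\R(Y,K),\iota_K,\iota_Y)$ the \emph{involutive knot data} of $K$.

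Once $K$ is framed, its exterior $M$ has a type-D module $\CFD(M)$ over the torus algebra \cite{LOT}. Hendricks and Lipshitz \cite{HL} showed that conjugation acts here too, through a homotopy equivalence
\[
\iota_M:\CFDA(\AZ)\boxtimes\CFD(M)\to\CFD(M),
\]
where $\AZ$ is the Auroux--Zarev piece. We call $(\CFD(M),\iota_M)$ the \emph{involutive bordered module} of $K$.

For knots in $S^3$, the underlying complex and module determine each other \cite{LOT,KWZ}. Kang \cite[Theorem 1.1]{Kang} proved that the two involutions do so up to local equivalence. The relative splitting principles of Guth and Kang \cite{GK1} strengthen this to homotopy equivalence. More recently, the same authors \cite{GK2} identified the endomorphisms of $\CFD(S^3\backslash K)$, modulo one class, with the locally symmetric endomorphisms of $CFK_\R(S^3,K)$. All of these results concern $S^3$, and the involutive surgery formula of \cite{HHSZ} likewise requires $Y$ to be an L-space. Our first theorem allows any ambient manifold. The equivalences in it are graded, in the sense of Definition \ref{def:equiv}.

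\begin{thm}\label{thm:main}
Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be framed, rationally nullhomologous knots in closed oriented 3-manifolds.
\begin{enumerate}
\item If their involutive bordered modules are equivalent, then so are their involutive knot data.
\item Suppose that $\HF(Y_1,\mathfrak s)$ has no two nonzero classes in adjacent degrees whenever $\mathfrak s|_{M_1}$ is self-conjugate, as happens when $Y_1$ is an L-space. Then the converse of (1) holds.
\end{enumerate}
\end{thm}

One would like the two invariants to determine each other for every knot in every 3-manifold. This is false in both directions.

\begin{thm}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item There are two nullhomologous knots, in 3-manifolds with $b_1=1$, whose involutive knot data are equivalent and whose involutive bordered modules are not.
\item There are two knots of infinite order in homology whose involutive bordered modules are equivalent and whose pairs $(CFK_\R,\iota_K)$ are not.
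\end{enumerate}
\end{thm}

In the first example, the dual knots of corresponding surgeries are distinguished by $(\HFK,\iota_K)$. So no surgery formula for involutive knot Floer homology in general 3-manifolds can take only the involutive knot data as its input.

Both theorems come from a comparison of morphisms, which measures the difference between the two theories exactly. Write $C_i=CFK_\R(Y_i,K_i)$ and $N_i=\CFD(M_i)$. For a type-D morphism $g:N_1\to N_2$, put $\bar g=\iota_{M_2}\circ(\mathbf{id}\boxtimes g)\circ\iota_{M_1}^{-1}$. A chain map $f:C_1\to C_2$ induces two maps $\HF(Y_1)\to\HF(Y_2)$, one for each basepoint. Let $\Delta(f)$ be their difference; see \eqref{eq:Delta}. Subscripts on $H$ and $\Hom$ denote degrees.

\begin{thm}\label{thm:exact}
Let $K_1,K_2$ be framed, rationally nullhomologous knots with matched gradings. There is an exact sequence
\begin{multline*}
H_1\Hom_\R(C_1,C_2)\xrightarrow{\Delta}\Hom_1(\HF(Y_1),\HF(Y_2))\xrightarrow{\delta}H_0\Mor(N_1,N_2)\\
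\xrightarrow{\Lambda}H_0\Hom_\R(C_1,C_2)\xrightarrow{\Delta}\Hom_0(\HF(Y_1),\HF(Y_2)).
\end{multline*}
The map $\Lambda$ respects identities and compositions, $g$ is a homotopy equivalence if and only if $\Lambda(g)$ is, and
\[
\Lambda(\bar g)\sim\iota_{K_2}\circ\Lambda(g)\circ\iota_{K_1}^{-1}.
\]
A class $f$ which commutes with the $\iota_{K_i}$ lies in the image of $\Lambda$ if and only if it also commutes with the $\iota_{Y_i}$. It then has a preimage with $\bar g\sim g$ if and only if a class $\mathfrak o(f)\in H^1(\mathbb Z_2;\operatorname{im}\delta)$ vanishes.
\end{thm}

For knots in $S^3$ with their usual gradings, $\Lambda$ is therefore a bijection between the equivariant classes on the two sides. It preserves the induced map on $\HF(S^3)$, so it matches $\iota_K$-local maps with the type-D morphisms of \cite[Theorem 1.1]{Kang}.

The proof also gives a formula for $\iota_K$. Kang's formula \cite[Theorem 1.3]{Kang} computes the hat-flavored truncation of $\iota_K$ or of $\iota_K^{-1}$, for knots in $S^3$. Ours works over $\R$ and has no such ambiguity. It uses the eight-generator type-A module $X$ and its endomorphism $h$ displayed in \eqref{eq:X}, and the correction term $\chi$ of \eqref{eq:chi}.

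\begin{thm}\label{thm:formula}
Up to homotopy, there is exactly one homogeneous skew-equivalence $\iota_\X:X\boxtimes\CFDA(\overline\AZ)\to X$ such that
\begin{equation}\label{eq:twist}
h\circ\iota_\X\sim\iota_\X\circ((h+U\Phi)\boxtimes\mathbf{id}).
\end{equation}
For every rationally nullhomologous knot $K\subset Y$, the complex $CFK_\R(Y,K)$ is the cokernel, in the homotopy category, of the endomorphism $h+\chi$ of $X\boxtimes\CFD(M)$, and $\iota_\X\boxtimes\iota_M$ induces $\iota_K$ on it. If $Y$ is an L-space, then $\iota_M$ is the only homotopy class of equivalences of its degree which induces $\iota_K$.
\end{thm}

\begin{rem}
The use of a free basepoint is taken from \cite{Kang}. A comparison map for knots in $S^3$, also called $\Lambda$, is constructed in \cite{GK1} from a cobordism. Without involutions, the exact sequence for a knot in $S^3$ paired with itself corresponds to the main theorem of \cite{GK2}. Knot complexes in general 3-manifolds, together with their flip maps, are described by immersed curves in \cite{Han}. Our Lemma \ref{lem:cech} is a \v Cech computation suggested by the relation between the torus algebra and the nodal cubic \cite{BD,LP}. The main new difficulty is the term $U\Phi$ in \eqref{eq:twist}: the natural way of removing the free basepoint does not commute with conjugation, and $\chi$ repairs this.

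We do not know whether the converse of Theorem \ref{thm:main}(1) holds in all rational homology spheres.
\end{rem}

\subsection*{Organization} Section \ref{sec:background} fixes conventions. In Section \ref{sec:free} we compute the module $X$. Section \ref{sec:exact} contains the proofs of Theorems \ref{thm:exact} and \ref{thm:main}. Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Involutions for knots and bordered 3-manifolds}\label{sec:background}

We work over $\F=\F_2$, write $\sim$ for homotopy, and put $[P,Q]=PQ+QP$. Heegaard diagrams are embedded, and Heegaard moves are ambient.

\subsection{Knot Floer complexes}
Let $C=CFK_\R(Y,K)$ be defined by a diagram with basepoints $w,z$ which is weakly admissible for each of them. The variable $U$ records $w$, and $V$ records $z$. We orient $K$ so that its arc $K_\alpha$ in the $\alpha$-handlebody runs from $w$ to $z$. Superscripts $w$ and $z$ denote the specializations $(U,V)=(0,1)$ and $(1,0)$, and a hat denotes $(U,V)=(0,0)$. Thus $C^w=\widehat{CF}(Y,w)$ and $C^z=\widehat{CF}(Y,z)$. Moving the basepoint along $K_\alpha$ gives the \emph{flip map} $\fl:C^w\to C^z$. For a chain map $f:C_1\to C_2$ we set
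\begin{equation}\label{eq:Delta}
\Delta(f)=(f^w+\fl_2^{-1}f^z\fl_1)_*.
\end{equation}

The map $\iota_K$ is the composition of conjugation, a half-twist along $K$, and Heegaard moves. It exchanges $U$ with $V$, and $\mathfrak s\in\Spinc(Y)$ with $\bar{\mathfrak s}+PD[K]$. Forgetting a basepoint in this definition shows that $\iota_K:C^w\to C^z$ is homotopic to $\fl\circ\iota_Y$. Hence
\begin{equation}\label{eq:iotaY}
\Delta(f)=(f^w+\iota_{Y_2}f^w\iota_{Y_1}^{-1})_*\qquad\text{if }f\iota_{K_1}\sim\iota_{K_2}f.
\end{equation}

Applying the derivations $U\frac{d}{dU}$ and $V\frac{d}{dV}$ of $\R$ to the differential of a free $\R$-complex gives chain maps $U\Phi$ and $V\Psi$. By the Leibniz rule, up to homotopy they commute with chain maps and are exchanged by skew chain maps. Substituting $(1+\varepsilon)U$ for $U$ in $\partial^2=0$ and taking the coefficient of $\varepsilon^2$ gives $(U\Phi)^2\sim0$.

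\subsection{Bordered modules}
We write a type-D structure as $N=N^0\oplus N^1$, split by idempotents, with $\delta^1=1\otimes D+\sum_I\rho_I\otimes D_I$. In particular $D_1,D_3:N^0\to N^1$ and $D_2:N^1\to N^0$. Put
\[
\partial_1=D+D_1,\qquad\partial_3=D+D_3,\qquad\phi=D_2+D_{12}+D_{23}+D_{123}.
\]
The structure equation says precisely that $\partial_1^2=\partial_3^2=0$ and $\partial_3\phi=\phi\partial_1$. We describe type-A modules and morphisms by their effect on box tensor products, so that a term with inputs $(\rho_{I_1},\dots,\rho_{I_n})$ is written as the formal word $D_{I_n}\cdots D_{I_1}$.

The map $\iota_M$ is conjugation followed by any sequence of Heegaard moves from $\AZ\cup\bar H$ to $H$, where $H$ is a diagram of $M$. We use the following two facts.
\begin{enumerate}
\item[(B1)] The pairing equivalences commute up to homotopy with Heegaard moves on either side. Consequently, after inserting $\CFDA(\mathbb I)\simeq\CFDA(\overline\AZ)\boxtimes\CFDA(\AZ)$, the box tensor product of two bordered involutions is the involution of the glued manifold \cite[Theorem 5.1 and Lemma 5.5]{HL}. This also holds for bimodules \cite[Section 4]{Kang}, so a change of boundary parametrization respects involutions.
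\item[(B2)] We have $H_*\Mor(N_1,N_2)\cong\HF(-M_1\cup M_2)$ \cite{LOTmor}, and $g\mapsto\bar g$ corresponds to $\iota_{-M_1\cup M_2}$ \cite[Section 2.3]{Kang}. In particular, $g\mapsto\bar g$ is an involution on homotopy classes.
\end{enumerate}

\subsection{Gradings}
We change the refinement data of \cite[Section 11.1]{LOT} so that $\gr(\rho_1)=1$, and put $\ell=\gr(\rho_2)$ and $\nu=\gr(\rho_3)$. The grading group becomes
\[
G=\langle\lambda,\nu,\ell\mid\lambda\text{ is central},\ \ell\nu=\lambda^2\nu\ell\rangle .
\]
We parametrize $\partial M$ so that, in $G/\langle\lambda\rangle=H_1(\partial M)$, the meridian is $\nu$ and the framing longitude is $\ell$. By (B1), this choice loses nothing.

The module $N=\CFD(M)$ is graded by a left $G$-set $\sS$ with one orbit for each $\Spinc$ structure on $M$. We discard the orbits over which $N$ is contractible. As we will see in Section \ref{sec:free}, the same set grades $C$, with $\partial$, $V$ and $U$ acting by $\lambda^{-1}$, $\nu$ and $\lambda^{-2}\nu^{-1}$. This is the usual grading: the orbits of $\langle\lambda,\nu\rangle$ are $\Spinc$ structures on $Y$, and $\lambda$ and $\nu$ raise the relative Maslov and Alexander gradings by one. A map has \emph{degree $k$} if it multiplies gradings by $\lambda^k$. It is \emph{homogeneous} if it is graded with respect to some isomorphism of grading sets. The map $\iota_M$ is homogeneous, and through the pairing it determines the permutation $J$ by which $\iota_K$ acts on $\sS$.

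\begin{defn}\label{def:equiv}
A \emph{matching} of two framed knots is an identification of their $G$-sets which commutes with $J$. Their involutive bordered modules are \emph{equivalent} if, for some matching, there is a homotopy equivalence $g:N_1\to N_2$ of degree 0 with $\bar g\sim g$. Their involutive knot data are \emph{equivalent} if, for some matching, there is a homotopy equivalence $f:C_1\to C_2$ of degree 0 with $f\iota_{K_1}\sim\iota_{K_2}f$ and $f^w\iota_{Y_1}\sim\iota_{Y_2}f^w$.
\end{defn}

Maslov gradings are thus relative, as they are on the bordered side. For Seifert-framed knots in integer homology spheres, a matching is just a choice of Maslov shift; see Remark \ref{rem:matching}.

Until Section \ref{sec:counter}, all knots are rationally nullhomologous. There is then an Alexander grading $A:\sS\to\mathbb Q$, and $[\partial,\lfloor A\rfloor]=U\Phi+V\Psi$. The only homogeneous element of $\R$ with nonzero constant term is $1$. So cancellation turns any finitely generated free graded complex into a \emph{reduced} one, that is, one with $\hat\partial=0$. It also shows that a graded chain map $f$ is a homotopy equivalence if and only if $\hat f$ is. The same holds over $\F[U]$ and $\F[V]$.

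\section{The solid torus with a free basepoint}\label{sec:free}

Figure \ref{fig:X} shows a bordered diagram $\X$ for the core of a solid torus, with a free basepoint $p$ on the boundary. It plays the role of the diagram of the same name in \cite[Section 3]{Kang}; we use a different parametrization to make the computation short. Let $X$ be its type-A module over $\R$, which counts curves missing $p$ with weight $U^{n_w}V^{n_z}$. We write $X(N)=X\boxtimes N$ and $X(g)=\mathbf{id}\boxtimes g$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[red,thick] (0,0) rectangle (6,6);
\foreach \c in {(0,0),(0,6),(6,0),(6,6)} \draw[fill=white] \c circle (0.15);
\draw[blue,thick] (0,2)--(4,6) (4,0)--(6,2);
\draw[blue,thick,dashed] (0,4)--(2,6) (2,0)--(6,4);
\draw[red,thick,rotate around={-45:(3,3)}] (3,3) ellipse (2.4 and 0.7);
\node at (1.65,4.35) {$w$}; \node at (4.35,1.65) {$z$}; \node at (0.45,0.45) {$p$};
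\node at (1.4,1.4) {$E_0$}; \node at (0.6,5.4) {$E_1$};
\node at (4.8,4.8) {$E_2$}; \node at (5.4,0.6) {$E_3$};
\node at (2.3,5.3) {$H_1$}; \node at (3.7,0.7) {$H_3$}; \node at (3,3) {$R$};
\fill (2.4,4.4) circle (0.06) node[right] {$r$};
\fill (1.6,3.6) circle (0.06) node[below] {$r'$};
\fill (4.4,2.4) circle (0.06) node[above] {$s$};
\fill (3.6,1.6) circle (0.06) node[left] {$s'$};
\fill (2,0) circle (0.06) node[below] {$y_0$};
\fill (4,0) circle (0.06) node[below] {$x_0$};
\fill (0,2) circle (0.06) node[left] {$x_1$};
\fill (0,4) circle (0.06) node[left] {$y_1$};
\end{tikzpicture}
\caption{The diagram $\X$. Opposite sides of the square are identified and form the two $\alpha$-arcs, and the puncture is at the corner. The ellipse is an $\alpha$-circle. The solid and dashed diagonal lines are two parallel $\beta$-circles. The region $E_i$ is adjacent to $\rho_i$. The bigons containing $w$ and $z$ are called $B_1$ and $B_3$.}
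\label{fig:X}
\end{figure}

Let $\gamma$ be the path from $p$ to $w$ through $E_0$, $R$ and $B_1$. The relative homology map $A_\gamma$ counts the same curves as the differential, each weighted by the intersection number of its $\alpha$-boundary with $\gamma$ \cite{Ni}, \cite[Section 5]{Zgraph}. We put $h=A_\gamma$. The weight in $h$ is simply the multiplicity of $R$.

The next proposition collects the geometric input. Its statements about $\iota_K$ are proved for $Y=S^3$ in \cite[Section 3]{Kang}.

\begin{prop}\label{prop:geom}
There are a homogeneous skew-equivalence $\iota_\X:X\boxtimes\CFDA(\overline\AZ)\to X$ satisfying \eqref{eq:twist}, and a homogeneous equivalence $\fl_\X:X^w\to X^z$ satisfying $h\fl_\X\sim\fl_\X h$. For each framed knot there is a chain map $S:C\to X(N)$ with the following properties.
\begin{enumerate}
\item The map $(S,hS):C\oplus C\to X(N)$ is a homotopy equivalence.
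\item The skew-equivalence $I=\iota_\X\boxtimes\iota_M$ of $X(N)$ satisfies $IS\sim S\iota_K$.
\item We have $(\fl_\X\boxtimes\mathbf{id})S^w\sim S^z\fl$.
\end{enumerate}
\end{prop}

\begin{proof}
Each component of the complement of the $\alpha$-curves, or of the $\beta$-curves, contains either $p$ or both $w$ and $z$. A curve of nonzero weight in $\R$ misses $p$ and one of $w,z$. Hence boundary degenerations do not occur, and invariance, the pairing theorem and (B1) hold as for the doubly pointed diagrams of \cite[Section 11.4]{LOT}. Their proofs keep track of domains, so they also allow the weights in $A_\gamma$. Thus $X(N)$ is the complex of $(Y,K)$ with the free basepoint $p$, and $h$ induces its map $A_\gamma$.

Define $\iota_\X$ by conjugation, the half-twist along the core, and Heegaard moves. Define $\fl_\X$ by moving $w$ along $K_\alpha$ and applying Heegaard moves. By (B1), they induce the knot involution and the flip map of the glued diagram. Let $S$ be the free-stabilization map $\mathbf x\mapsto\mathbf x\otimes\theta^+$. It commutes up to homotopy with Heegaard moves \cite[Theorem 6.7]{Zgraph}. It also commutes with conjugation and with diffeomorphisms supported away from $p$. This gives (2) and (3).

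Since $UV=0$, the map $A_\gamma$ is a chain map. Up to homotopy it depends only on the homotopy class of $\gamma$ and commutes with Heegaard moves \cite[Section 5]{Zgraph}. The homotopies count the curves defining those moves with the same weights, and are unaffected by the variables $U,V$ or by the boundary. To prove (1), we may therefore set $U=V=0$, stabilize next to $w$, and take $\gamma$ to be short. There are two bigons from $\theta^+$ to $\theta^-$, and $\gamma$ crosses the $\alpha$-boundary of exactly one. So $A_\gamma(\mathbf x\otimes\theta^+)=\mathbf x\otimes\theta^-$, which gives (1).

Both the half-twist and the basepoint move carry $\gamma$ to $\gamma*K_\alpha$. The arc $K_\alpha$ can be pushed into the Heegaard surface away from the $\alpha$-curves, so $A_{\gamma*K_\alpha}\sim A_\gamma$. Hence $\fl_\X$ commutes with $h$. Conjugation exchanges $A_\gamma$ with the map $B_\gamma$ defined by $\beta$-boundaries, so $h\iota_\X\sim\iota_\X(B_\gamma\boxtimes\mathbf{id})$. The two weights add up to $n_w-n_p=n_w$. Thus $B_\gamma=h+U\Phi$, which is \eqref{eq:twist}.
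\end{proof}

We now compute $X$. Its generators in idempotent $i\in\{0,1\}$ are
\[
a_i=y_ir,\qquad b_i=y_ir',\qquad c_i=x_is',\qquad d_i=x_is.
\]
Accordingly $X(N)$ is a sum of four copies of $N\otimes\R$, labelled $a,b,c,d$.

\begin{lem}\label{lem:X}
With rows and columns in the order $a,b,c,d$, we have
\begin{equation}\label{eq:X}
\partial=\begin{pmatrix}
\partial_1+VD_3&0&0&0\\
U&\partial_1+VD_3&0&0\\
\phi D_3&D_1\phi D_3&\partial_3+UD_1&0\\
\phi&D_1\phi&V&\partial_3+UD_1
\end{pmatrix},\qquad
h=\begin{pmatrix}0&V&0&0\\0&0&0&0\\0&\phi&0&U\\0&0&0&0\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Two domains with the same corners, boundary multiplicities and weight differ by a multiple of $R-H_1-H_3$. So each of the following embedded polygons is the only nonnegative domain for its term, and contributes that term to $\partial$:
\[
\begin{array}{ll@{\qquad\quad}ll}
B_1:&U\text{ from }a\text{ to }b,&B_3:&V\text{ from }c\text{ to }d,\\
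E_1:&D_1\text{ on }a\text{ and on }b,&E_3+H_3+B_3:&VD_3\text{ on }a\text{ and on }b,\\
E_3:&D_3\text{ on }c\text{ and on }d,&E_1+H_1+B_1:&UD_1\text{ on }c\text{ and on }d,\\
E_2:&D_2\text{ from }a\text{ to }d.
\end{array}
\]

The periodic domains are generated by $R+B_1+B_3$ and $H_1+H_3+B_1+B_3$, which have index 2 and weight $UV$, together with $E_3+H_3+B_3-E_1$. Hence the grading set of $X$ is $G$ itself, with $V$ and $U$ acting on the left by $\nu$ and $\lambda^{-2}\nu^{-1}$. The polygons give
\[
\gr(a_i)=(\lambda\nu)^{-1},\qquad\gr(b_i)=1,\qquad\gr(c_i)=\ell\nu^i,\qquad\gr(d_i)=(\lambda\nu)^{-1}\ell\nu^i.
\]
Say that a possible term $(\mathbf x,\rho_{I_1},\dots,\rho_{I_n})\mapsto U^uV^v\mathbf y$, with $uv=0$, has \emph{index} $k$ if
\[
\gr(U^uV^v\mathbf y)=\lambda^{n-k}\gr(\mathbf x)\gr(\rho_{I_1})\cdots\gr(\rho_{I_n}).
\]
The terms of $\partial$ and $h$ have index 1. Comparing exponents of $\ell$ shows that there are no terms from $\{c,d\}$ to $\{a,b\}$, and that terms within $\{a,b\}$ or within $\{c,d\}$ do not involve $\rho_2$. The latter have at most one input. Apart from those listed above, the ones of index at most 1 are
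\begin{equation}\label{eq:index}
\begin{array}{ll}
\text{index }0:&\text{the identity terms},\quad D_3\text{ from }a\text{ to }b,\quad D_1\text{ from }c\text{ to }d;\\
\text{index }1:&V\text{ from }b\text{ to }a,\quad U\text{ from }d\text{ to }c.
\end{array}
\end{equation}
The last two do not occur in $\partial$. Indeed, $X^w$ and $X^z$ are modules of a solid torus with two basepoints. Each is equivalent to two copies of the reduced two-generator module of that solid torus, so its $m_1$-homology has dimension 4. Either term would make one of these dimensions smaller.

The inputs of a term from $\{a,b\}$ to $\{c,d\}$ contain $\rho_2$ exactly once. Let $\kappa$ be the number of consecutive pairs of inputs with nonzero product. Comparing exponents of $\lambda$ and $\nu$ gives $k=1+u+v+\kappa$ and
\[
u-v=[\rho_{I_n}=\rho_1]-[\rho_{I_1}=\rho_3]-[\text{the source is }b]+[\text{the target is }c],
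\]
where a bracket is 1 if its condition holds and 0 otherwise. Thus $k\ge1$, and the four entries $F_{ad},F_{ac},F_{bd},F_{bc}$ of $\partial$ are free of $U$ and $V$. Moreover, $F_{ad}$ is a combination of $D_2$, $D_{12}$, $D_{23}$, $D_{123}$ and $D_1D_2D_3$.

The only nonnegative domain for $D_1D_2D_3$ is $E_1+E_2+E_3$. A curve whose first chord is $\rho_3$ would have boundary running from $y_0$ past $x_0$, between $H_1$ and $H_3$. Both regions have multiplicity zero, so this term is absent. The equation $\partial^2=0$ now gives
\begin{align*}
(\partial_3+UD_1)F_{ad}+F_{ad}(\partial_1+VD_3)+UF_{bd}+VF_{ac}&=0,\\
(\partial_3+UD_1)F_{bd}+F_{bd}(\partial_1+VD_3)+VF_{bc}&=0.
\end{align*}
The constant term of the first equation forces the four remaining coefficients of $F_{ad}$ to be equal, so $F_{ad}=\phi$. The coefficients of $U$ and $V$ give the other three entries.

Finally, a nonnegative domain of index 1 containing $R$ is either one of the bigons $R+B_3$ and $R+B_1$, or goes from $b$ to $c$. For the other terms from $\{a,b\}$ to $\{c,d\}$, the corner condition at $r'$ or $s'$ forces the multiplicity of $R$ to vanish. The two bigons give the entries $V$ and $U$ of $h$. The component of $[\partial,h]=0$ from $b$ to $d$ shows that the remaining entry is $\phi$.
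\end{proof}

Since $X$ is graded by $G$, the complex $X(N)$ is graded by $\sS$. We grade $C$ so that $S$ has degree 0. The matrices \eqref{eq:X} also make sense over $\F[U,V]$, where multiplying them out gives
\begin{equation}\label{eq:lift}
\partial^2=0,\qquad h^2=0,\qquad[\partial,h]=UV.
\end{equation}

\section{Type-D morphisms and knot Floer chain maps}\label{sec:exact}

\subsection{The comparison without involutions}
A \emph{triple} $(P_V,P_U,\phi)$ consists of a free graded $\F[V]$-complex, a free graded $\F[U]$-complex, and a chain map $\phi:\hat P_V\to\hat P_U$. Triples form a dg category. A morphism is a tuple $(f_V,f_U,k)$ with $k:\hat P_V\to\hat P'_U$, and
\begin{align*}
\partial(f_V,f_U,k)&=([\partial,f_V],\ [\partial,f_U],\ [\partial,k]+\phi'\hat f_V+\hat f_U\phi),\\
(f_V',f_U',k')\circ(f_V,f_U,k)&=(f_V'f_V,\ f_U'f_U,\ k'\hat f_V+\hat f_U'k).
\end{align*}
By the five lemma, a closed morphism is a homotopy equivalence if $f_V$ and $f_U$ are.

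We regard a free $\R$-complex $C$ as the triple $(C/U,C/V,\mathbf{id})$. This does not change the homology of morphism complexes, because $0\to\R\to\F[V]\oplus\F[U]\to\F\to0$ is exact. A type-D structure $N$ gives the triple
\[
Z(N)=(Z_V,Z_U,\phi),\qquad Z_V=(N[V],\partial_1+VD_3),\qquad Z_U=(N[U],\partial_3+UD_1).
\]
An element of $N^i$ of grading $s$ has grading $s$ in $Z_V$ and grading $\lambda\ell\nu^is$ in $Z_U$. For a morphism $g=1\otimes g_\emptyset+\sum\rho_I\otimes g_I$, put
\[
Z(g)=(g_\emptyset+g_1+Vg_3,\ \ g_\emptyset+Ug_1+g_3,\ \ g_2+g_{12}+g_{23}+g_{123}).
\]
The multiplication table of the torus algebra shows that $Z$ is a dg functor.

Setting $U=V^{-1}$ and multiplying $N^1$ by $V$ identifies $U^{-1}Z_U$ with $V^{-1}Z_V$. Let $\mathcal L(N_1,N_2)$ be the complex of $\F[V^{\pm1}]$-linear maps $V^{-1}Z_V(N_1)\to V^{-1}Z_V(N_2)$.

\begin{lem}\label{lem:cech}
The following sequence is exact in each degree, and natural in $N_1$:
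\[
0\to\Mor(N_1,N_2)\xrightarrow{Z}\Hom(Z(N_1),Z(N_2))\xrightarrow{(f_V,f_U,k)\mapsto f_V+f_U}\mathcal L(N_1,N_2)\to0.
\]
\end{lem}

\begin{proof}
Consider one matrix entry, from a generator in idempotent $i$ to one in idempotent $j$. Exactly one of $\rho_2,\rho_{12},\rho_{23},\rho_{123}$ can occur in it, and this accounts for $k$. On $(f_V,f_U)$ the last map is
\[
\F[V]\oplus\F[U]\to\F[V^{\pm1}],\qquad(P,Q)\mapsto P(V)+V^{j-i}Q(V^{-1}).
\]
It is onto, since $j-i\ge-1$. Its kernel is zero if $j-i=-1$, is spanned by $(1,1)$ if $j=i$, and is spanned by $(1,U)$ and $(V,1)$ if $j-i=1$. These are the images of the idempotent and of $\rho_1$ and $\rho_3$. All the maps preserve degrees and commute with precomposition.
\end{proof}

Define $q=(q_V,q_U,0):X(N)\to Z(N)$ by the row vectors
\[
q_V=(0,1,0,0),\qquad q_U=(0,\phi,0,U).
\]
By \eqref{eq:X}, $q$ is closed of degree 0, and $qh=0$. For a closed morphism $g$, the off-diagonal block of $q$ on the mapping cone of $g$ is a homotopy $qX(g)\sim Z(g)q$.

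Setting $V=1$ in $Z_V$, or $U=1$ in $Z_U$, gives the complex $W\boxtimes N=(N,D+D_1+D_3)$. Here $W$ is the two-generator type-A module of the solid torus.

\begin{lem}\label{lem:q}
For $N=\CFD(M)$, the morphism $qS:C\to Z(N)$ is a homotopy equivalence. Moreover $q_US^z\fl\sim q_VS^w$ as maps $C^w\to W\boxtimes N$.
\end{lem}

\begin{proof}
The complexes $(N,\partial_1)$ and $(N,\partial_3)$ both compute $\HFK(Y,K)$, by \cite[Theorem 11.19]{LOT}. They are the pairings of $N$ with the genus one diagram that has a single diagonal $\beta$-circle and a second basepoint next to $\rho_3$ or $\rho_1$, respectively. By \eqref{eq:X}, $\hat h\hat S$ factors as
\[
\hat C\xrightarrow{\hat q_V\hat S}(N,\partial_1)\xrightarrow{\phi}(N,\partial_3)\to\widehat{X(N)}.
\]
It is injective on homology by Proposition \ref{prop:geom}(1). Counting dimensions, the first two arrows are quasi-isomorphisms. Since $\hat q_U=\phi\hat q_V$, both components of $qS$ are equivalences.

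In $X^w$ the submodule spanned by $c,d$ is acyclic. The quotient is $Wa\oplus Wb$, where $h$ sends $b$ to $a$ and $q_V$ is the projection to $Wb$. Thus $q_V:X^w\to W$ is a cokernel of $h$ in the homotopy category. Similarly $X^z$ is equivalent to its submodule $Wc\oplus Wd$, and $q_U:X^z\to W$ is a cokernel of $h$. Since $\fl_\X$ commutes with $h$, it induces a homogeneous automorphism of $W$. Such an automorphism fixes the two generators, so it has degree 0. The words $D_1,D_3$ have index 1, so it is the identity. Hence $q_U\fl_\X\sim q_V$, and Proposition \ref{prop:geom}(3) finishes the proof.
\end{proof}

For $g\in H_0\Mor(N_1,N_2)$, Proposition \ref{prop:geom}(1) defines homotopy classes $\Lambda_0(g)$ and $\sigma(g)$ of maps $C_1\to C_2$, of degrees 0 and 1, by
\begin{equation}\label{eq:L0}
X(g)S\sim S\Lambda_0(g)+hS\sigma(g).
\end{equation}

\begin{prop}\label{prop:L0}
There is an exact sequence as in Theorem \ref{thm:exact} with $\Lambda_0$ in place of $\Lambda$, and $\delta$ is natural under precomposition. If $\Lambda_0(g)$ is a homotopy equivalence, then so is $g$.
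\end{prop}

\begin{proof}
Applying $q$ to \eqref{eq:L0} gives $Z(g)qS\sim qS\Lambda_0(g)$. So Lemma \ref{lem:q} identifies the middle term of Lemma \ref{lem:cech} with $\Hom_\R(C_1,C_2)$ on homology, and $Z$ with $\Lambda_0$. Since $\nu$ acts freely on $\sS$, setting $V=1$ identifies $H_k\mathcal L(N_1,N_2)$ with $\Hom_k(\HF(Y_1),\HF(Y_2))$. By the second part of Lemma \ref{lem:q}, the last map of Lemma \ref{lem:cech} becomes $\Delta$. The long exact sequence is the one we want.

If $\Lambda_0(g)$ is an equivalence, then $Z(N')$ is contractible, where $N'$ is the cone of $g$. By Lemma \ref{lem:cech}, $\Mor(N',N')$ is acyclic, so $N'$ is contractible.
\end{proof}

\begin{rem}\label{rem:matching}
By Lemma \ref{lem:q}, the flip map multiplies gradings by $\lambda\ell$. Let $K$ be nullhomologous and Seifert-framed, so that $\ell$ preserves $A$. Over a torsion $\Spinc$ structure, $\sS$ is the lattice of bidegrees $(\gr_w,A)$. The flip map carries $\gr_w$ to $\gr_z=\gr_w-2A$, so $\lambda\ell$ acts by $(\gr_w,A)\mapsto(\gr_w+2A,A)$. Also $J$ exchanges $\gr_w$ and $\gr_z$. Hence, if two such knots are each supported in one torsion $\Spinc$ structure, their matchings are exactly the Maslov shifts between the two lattices.
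\end{rem}

\subsection{The correction term}
By \eqref{eq:twist}, the splitting $(S,hS)$ need not be invariant under $I$. We will correct it by adding a map $\chi$ to $h$.

\begin{lem}\label{lem:parity}
If $J$ fixes $\mathfrak s\in\Spinc(Y)$, then $\mathfrak s$ is torsion and $J$ preserves the parity of the Maslov grading over $\mathfrak s$.
\end{lem}

\begin{proof}
We have $c_1(\mathfrak s)=PD[K]$, which is torsion. As $U$ and $V$ have even degree, $J$ either preserves or reverses parity over $\mathfrak s$. The map $\iota_K$ is also defined with totally twisted coefficients and with $U,V$ inverted. The homology of that complex is $\underline{HF}^\infty(Y,\mathfrak s)\otimes\F[V^{\pm1}]$, which is nonzero and lies in a single parity \cite[Theorem 10.12]{OSprop}. So parity is preserved.
\end{proof}

We make two choices on the common grading set $\sS$. From each pair of $\Spinc$ structures exchanged by $J$, we select one. Over each fixed structure, we lift the relative Maslov grading to an integer grading $m$, and let $e$ be the projection onto even $m$.

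In a reduced complex, write $\partial=\partial_U+\partial_V$ for the parts divisible by $U$ and by $V$. Chain maps between reduced complexes commute with $\partial_U$ and $\partial_V$, and skew chain maps exchange them. On a reduced $\sS$-graded complex, define
\begin{equation}\label{eq:chi}
\chi=\begin{cases}\partial_Ue&\text{over the fixed structures},\\U\Phi&\text{over the selected structures},\\0&\text{over the others}.\end{cases}
\end{equation}
This is a chain map of degree $-1$, and it commutes up to homotopy with chain maps of degree 0. From now on we replace $C$ and $X(N)$ by reduced models.

\begin{lem}\label{lem:chi}
The map $\chi$ vanishes modulo $U$ and is nullhomotopic modulo $V$. The endomorphism $h'=h+\chi$ of $X(N)$ satisfies $Ih'\sim h'I$, and $h'h'S$ factors through $h'S$ up to homotopy.
\end{lem}

\begin{proof}
Modulo $V$ we have $U\Phi=[\partial,\lfloor A\rfloor]$. A reduced graded $\F[U]$-complex is a sum of free generators and pieces $x\to U^ny$. On such a piece $\partial_Ue$ is either zero or the boundary of the projection onto $x$. This proves the first statement.

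By \eqref{eq:twist}, $[h,I]\sim I\circ U\Phi$, so we must show that $[\chi,I]\sim I\circ U\Phi$. On a selected structure this is the definition. On its partner, $[\chi,I]=U\Phi\circ I\sim I\circ V\Psi\sim I\circ U\Phi$. On a fixed structure, Lemma \ref{lem:parity} gives
\[
[\chi,I]=I\partial_Ve+I\partial_Ue=I\partial e.
\]
If $U^uV^vy$ occurs in $\partial x$, then $m(y)=m(x)-1+2u$. So $\lfloor m(y)/2\rfloor-\lfloor m(x)/2\rfloor$ equals $u-1$ when $m(x)$ is even, and $u$ when it is odd. Hence $[\partial,\lfloor m/2\rfloor]=U\Phi+\partial e$, as required.

Off the fixed structures, $h'h'\sim0$, because $h^2$, $[h,U\Phi]$ and $(U\Phi)^2$ are nullhomotopic. On a fixed structure $h$ reverses parity, so $[h,\chi]=h\partial_U$, while $\chi^2=\chi\partial_U=0$. Thus $h'h'S\sim h'\partial_US=h'S\partial_U$.
\end{proof}

The map $(S,h'S)$ agrees with $(S,hS)$ modulo $(U,V)$, so it is a homotopy equivalence. Let $\pi:X(N)\to C$ be the first component of its inverse. By Lemma \ref{lem:chi}, $\pi h'\sim0$. Since $\mathbf{id}+S\pi$ factors through $h'$, the map $\pi$ is a cokernel of $h'$ in the homotopy category. Both $X(g)$ and $I$ commute with $h'$, so they descend to this cokernel. We define $\Lambda(g)=\pi X(g)S$. Using Proposition \ref{prop:geom}(2), we get
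\begin{equation}\label{eq:descend}
\pi X(g)\sim\Lambda(g)\pi,\qquad\pi I\sim\iota_K\pi.
\end{equation}
Since $hS\sim h'S+S\chi$, equation \eqref{eq:L0} gives
\begin{equation}\label{eq:LL}
\Lambda(g)\sim\Lambda_0(g)+\chi\sigma(g).
\end{equation}

\begin{lem}\label{lem:kernel}
If $\Lambda(g)\sim0$, then $\Lambda_0(g)\sim0$.
\end{lem}

\begin{proof}
Write $F_{ij}$ for the coefficient of $U^iV^j$ in a map $F$. By \eqref{eq:lift}, the complexes $X(N_i)$ and the chain map $X(g)$ lift to $\R'=\F[U,V]/(U^2V,UV^2)$. As $1+UV$ is a unit of $\R'$, the passage to reduced models lifts too. The coefficient of $UV$ in $\partial^2=0$ shows that $[\partial_{10},\partial_{01}]=0$ on $X(N_i)$, and hence on its summand $C_i$.

For a chain map $F$ over $\R$ between these complexes with $F_{00}=0$, put
\[
\omega(F)=[\partial_{10},F_{01}]+[\partial_{01},F_{10}].
\]
By the Jacobi identity, $\omega(F)$ depends only on the homotopy class of $F$. For chain maps $P$ and $Q$ we have $\omega(PFQ)=P_{00}\,\omega(F)\,Q_{00}$.

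Put $f=\Lambda_0(g)$ and $\sigma=\sigma(g)$. By hypothesis $f\sim\chi\sigma$, so $f_{00}=0$. The map $F=hX(g)$ satisfies $FS\sim hSf$ and $FhS\sim0$, so $F_{00}=0$. Over $\R'$ we have $[\partial,F]=UV\,X(g)$, and the coefficient of $UV$ gives $\omega(F)=X(g)_{00}$. Therefore
\[
(hS)_{00}\,\omega(f)=\omega(F)S_{00}=(X(g)S)_{00}=(hS)_{00}\,\sigma_{00}.
\]
As $(hS)_{00}$ is injective, $\sigma_{00}=\omega(f)=\omega(\chi)\sigma_{00}$. Now $\omega(\chi)=[\partial_{01},\partial_{10}e]=\partial_{10}\partial_{01}$ on the fixed structures, and $\omega(\chi)=0$ elsewhere. Since $\partial_{10}^2=0$, we have $\omega(\chi)^2=0$. Hence $\sigma_{00}=0$.

Let $\sigma_U$ be the part of $\sigma$ divisible by $U$. It commutes with $\partial_U$ and is killed by $V$. If $\kappa$ is a nullhomotopy of $\chi$ modulo $V$, then $\chi\sigma=\chi\sigma_U=[\partial,\kappa\sigma_U]$. Thus $f\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
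By Lemma \ref{lem:chi}, $\chi^w=0$ and $\chi^z\sim0$. So \eqref{eq:LL} gives $\Delta\Lambda=0$, that is, $\operatorname{im}\Lambda\subset\operatorname{im}\Lambda_0$. By Lemma \ref{lem:kernel}, $\ker\Lambda\subset\ker\Lambda_0$. Since $H_0\Mor(N_1,N_2)$ is finite-dimensional, both inclusions are equalities. Exactness now follows from Proposition \ref{prop:L0}.

By \eqref{eq:descend}, $\Lambda$ respects identities and compositions. It agrees with $\Lambda_0$ modulo $(U,V)$, so it detects equivalences. The definition of $\bar g$ gives $X(\bar g)I\sim IX(g)$. Applying \eqref{eq:descend}, we get $\Lambda(\bar g)\iota_{K_1}\sim\iota_{K_2}\Lambda(g)$.

Suppose that $f$ commutes with the $\iota_{K_i}$. By \eqref{eq:iotaY}, it has a preimage $g$ exactly when it commutes with the $\iota_{Y_i}$. The involution $g\mapsto\bar g$ preserves $\ker\Lambda=\operatorname{im}\delta$, and $g+\bar g$ is an invariant element of this kernel. Let $\mathfrak o(f)$ be its class modulo the elements $k+\bar k$ with $k\in\ker\Lambda$. This class is independent of $g$, and it vanishes exactly when some $g+k$ is invariant.
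\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g$ is an equivalence of involutive bordered modules, then $\Lambda(g)$ is an equivalence of involutive knot data, by Theorem \ref{thm:exact}. This proves (1).

For (2), let $f$ be an equivalence of involutive knot data, and choose $g$ with $\Lambda(g)=f$. The exact sequence splits over $\mathfrak t\in\Spinc(M_1)$, and conjugation exchanges the summands of $\mathfrak t$ and $\bar{\mathfrak t}$. If $\mathfrak t=\bar{\mathfrak t}$, the hypothesis makes the domain of $\delta$ zero, so the component $g_{\mathfrak t}$ is invariant. For each pair $\mathfrak t\ne\bar{\mathfrak t}$, replace $g_{\bar{\mathfrak t}}$ by the conjugate of $g_{\mathfrak t}$. The result is an invariant preimage of $f$, and it is a homotopy equivalence because $f$ is.
\end{proof}

\section{A formula for the knot involution}\label{sec:formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
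The map $\iota_\X$ of Proposition \ref{prop:geom} satisfies \eqref{eq:twist}. Any other solution is $\zeta\iota_\X$, where $\zeta$ is a homogeneous automorphism of $X$ with $[\zeta,h]\sim0$. It acts on the grading set $G$ by a left translation which preserves the finite set of gradings of generators. As $G$ is torsion-free, $\zeta$ has degree 0.

Thus $\zeta$ is a sum of terms of index 0 in \eqref{eq:index}. The two terms which are not identity terms both have boundary $D_1D_2D_3$, from $a$ to $d$. This word does not occur in $\partial$ from $a$ to $d$, so they have equal coefficients. The identity terms all occur, because $\zeta$ is invertible. Hence $\zeta$ is $\mathbf{id}$ or $\mathbf{id}+\zeta'$, where $\zeta'$ is the sum of those two terms.

On $X^w\simeq Wa\oplus Wb$, the commutator $[\zeta',h]$ acts by $D_3$ on each summand. The only nonzero boundary of degree $-1$ in the endomorphism complex of $W$ is $D_1+D_3$. So $[\zeta',h]\not\sim0$, and $\zeta=\mathbf{id}$.

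The description of $(C,\iota_K)$ as a cokernel is \eqref{eq:descend}. Finally, any equivalence of the same degree as $\iota_M$ is $g\iota_M$ with $g\in H_0\Mor(N,N)$, and it induces $\Lambda(g)\iota_K$. If $Y$ is an L-space, then $\Lambda$ is injective, so $\Lambda(g)\iota_K\sim\iota_K$ forces $g\sim\mathbf{id}$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Let $T_\mu$, $T_0$ and $T'$ be the type-D structures given by $\delta^1x=(\rho_1+\rho_3)\otimes y$, by $\delta^1x=\rho_{12}\otimes x$, and by $\delta^1y=\rho_{23}\otimes y$. They belong to the solid tori in which the meridian, the longitude, and a slope $\varepsilon\in\{\pm1\}$ bound disks, respectively. In particular, $T_0$ is the module of the Seifert-framed unknot. By \cite[Section 11.2]{LOT}, there is an exact triangle
\begin{equation}\label{eq:triangle}
T_\mu\to T_0\to T'\to T_\mu.
\end{equation}
We also use that $\iota_K$ acts on the three-dimensional space $\HFK(S^3,4_1,0)$ by a single Jordan block, $a\mapsto a+x$, $x\mapsto x+d$, $d\mapsto d$ \cite[Section 8]{HM}.

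\subsection{The knot data do not determine the bordered involution}
We first find two knots with the same complex and different involutions. We then hide the difference by passing to dual knots.

Let $K\cup L$ be the Whitehead link, and let $P_r$ be the image of $K$ in $S^3_r(L)$. Choose the chirality so that $P_1$ is the right-handed trefoil and $P_{-1}=4_1$. Let $P_r'$ be the core of the $+1$-surgery on $P_r$, with the orientation of the ambient manifold reversed. The knots $P_0$ and $P_0'$ are nullhomologous in manifolds with $b_1=1$.

\begin{lem}\label{lem:whitehead}
Up to Maslov shifts, the complexes of $P_0$ and $P_0'$ over $\F[U,V]$ are both generated by $y_+,y,y_-,x$. The only nonzero differential is $\partial y=Uy_++Vy_-$, and $x$ and $y$ have the same bidegree. Both involutions exchange $y_\pm$ and fix $x$. Moreover,
\[
\iota_{P_0}(y)=y+x,\qquad\iota_{P_0'}(y)=y.
\]
\end{lem}

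\begin{proof}
The knots $P_\infty$ and $P_\infty'$ are unknots in $S^3$. The knot $P_1'$ has genus one and lies in the Poincar\'e sphere with $d=2$, and its $+1$-surgery is $S^3$. So its complex is that of $P_1$ shifted up by 2, by the argument of \cite{OSlens}, which applies in any L-space homology sphere. Surgeries on $L$ give exact triangles \cite[Theorem 8.2]{OSknot} containing the segments
\begin{gather*}
\HFK(P_\infty)\to\HFK(P_0)\to\HFK(P_1),\qquad\HFK(P_\infty)\to\HFK(P_{-1})\to\HFK(P_0),\\
\HFK(P_1')\to\HFK(P_0')\to\HFK(P_\infty').
\end{gather*}
The maps preserve $A$, are reductions of cobordism maps over $\F[U,V]$, and commute with the knot involutions \cite[Theorem 1.3]{Zsum}. The second homology of the exterior of $P_0$ is generated by a torus. By the adjunction inequality, $\HFK(P_0)$ and $\HFK(P_0')$ are supported in the torsion $\Spinc$ structures. The maps into and out of these two groups therefore have Maslov degree $-\frac12$ \cite[Lemma 3.1]{OSabs}.

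Both groups have dimension one for $A=\pm1$ and vanish for $|A|>1$. For $A=0$, the first two triangles force $\HFK(P_0,0)$ to be a two-dimensional quotient of $\HFK(4_1,0)$. The third gives $\dim\HFK(P_0',0)\in\{0,2\}$. The value 0 is impossible, since the generators with $A=\pm1$ have the same parity and the total Euler characteristic is zero. So the first and third segments are short exact. The generators with $A=1,0,0,-1$ then have Maslov degrees $\frac12,-\frac12,-\frac12,-\frac32$ for $P_0$, and $\frac32,\frac12,\frac12,-\frac12$ for $P_0'$.

For degree reasons, each reduced differential is linear in $U,V$. The maps of the triangles commute with the linear parts of the differentials. So there is a generator $y$ with $\partial y=Uy_++Vy_-$; for $P_0'$ we take the image of the middle generator of $\HFK(P_1')$. Since $HF^\infty$ has rank two when $b_1=1$ \cite[Theorem 10.1]{OSprop}, the differential has rank one. This gives the stated complex. The gradings force each involution to exchange $y_\pm$ and to fix the cycle $x$. For $P_0'$, the class $y$ is the image of an invariant class. For $P_0$, a two-dimensional quotient of a Jordan block is again a Jordan block.
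\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $K_1=P_0'\sharp T_{2,5}$ and $K_2=P_0\sharp T_{2,5}$, with Seifert framings. We will show that the dual knots $K_1^*,K_2^*$ of their $\varepsilon$-surgeries have the required properties. They are nullhomologous because $\varepsilon=\pm1$.

\emph{Step 1: the involutions of $K_1$ and $K_2$.} The complex of $T_{2,5}$ has generators $j_{-2},\dots,j_2$, with $\partial j_k=Uj_{k+1}+Vj_{k-1}$ for $k=\pm1$, and its involution sends $j_k$ to $j_{-k}$. Both $K_i$ have the tensor product $C$ of this complex with that of Lemma \ref{lem:whitehead}. Let $\tau$ be the tensor product of the involutions of $P_0'$ and $T_{2,5}$. The connected sum formula \cite[Theorem 1.1]{Zsum} gives
\[
\iota_{K_1}=(\mathbf{id}+\Phi\otimes\Psi)\tau,\qquad\iota_{K_2}=\iota_{K_1}(\mathbf{id}+v),\qquad v(yj_k)=xj_k.
\]
Here and below, generators that are not mentioned are sent to zero. Define chain maps $u:C\to C$, $\alpha:C\to\R$ and $\beta:\R\to C$ by
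\begin{gather*}
u(yj_2)=xj_2,\qquad u(yj_1)=xj_1,\qquad u(y_-j_1)=xj_0,\\
\alpha(yj_0)=\alpha(y_-j_1)=\alpha(y_+j_{-1})=1,\qquad\beta(1)=xj_0.
\end{gather*}
Both compositions of $u$ with $\Phi\otimes\Psi$ vanish, so $\iota_{K_1}^{-1}u\iota_{K_1}=\tau u\tau$. Also $v+u+\tau u\tau=\beta\alpha$, and $\beta\alpha$ commutes with $\iota_{K_1}$. After conjugating by $\mathbf{id}+u$, we may therefore assume that
\[
\iota_{K_2}=(\mathbf{id}+\beta\alpha)\iota_{K_1}.
\]
On $\HFK(K_i,0)=\langle yj_0,y_-j_1,y_+j_{-1},xj_0\rangle$, the map $\mathbf{id}+\iota_{K_i}$ has rank $i$. By Theorem \ref{thm:main}(1), the involutive bordered modules of $K_1$ and $K_2$ are inequivalent. Those of $K_1^*$ and $K_2^*$ differ from them by a common reparametrization, so they are inequivalent too.

\emph{Step 2: the difference of the bordered involutions factors through $T'$.} The homology of $C^w$ is generated by $xj_2$ and $y_+j_2$, the second one degree higher than the first. A degree-preserving isomorphism between such spaces is unique, so $\Delta(\mathbf{id}_C)=0$. By Theorem \ref{thm:exact} there is an equivalence $g:N_1\to N_2$ with $\Lambda(g)=\mathbf{id}_C$, and then $\Lambda(g+\bar g)=\beta\alpha$.

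The maps $\alpha$ and $\beta$ vanish on homology in both specializations. So they lift to morphisms $\alpha_1:N_1\to T_0$ and $\beta_1:T_0\to N_2$. By exactness, $g+\bar g+\beta_1\alpha_1=\delta(\eta)$ for some $\eta$ of degree 1, which necessarily kills $y_+j_2$. Define a chain map $\alpha'$ from $C$ to a shifted copy of $\R$ by
\[
\alpha'(xj_2)=V^2,\qquad\alpha'(xj_{-2})=U^2.
\]
It is nonzero on homology in both specializations, so $\Delta(\alpha')=0$, and it lifts to $\alpha_2:N_1\to T_0$. The map $\eta$ factors as $\eta'\circ(\alpha'^w)_*$. By naturality, $\delta(\eta)=\beta_2\alpha_2$ with $\beta_2=\delta(\eta')$. Thus
\[
g+\bar g\sim\beta_1\alpha_1+\beta_2\alpha_2,
\]
where each $\beta_k:T_0\to N_2$ induces zero on the homology of $W\boxtimes-$. This functor is equivalent to $\Mor(T_\mu,-)$ \cite{LOTmor}. Hence each $\beta_k$ vanishes after composition with $T_\mu\to T_0$, and so factors through $T'$ by \eqref{eq:triangle}.

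\emph{Step 3: the knot data of $K_1^*$ and $K_2^*$ agree.} Reparametrize the boundary so that the slope $\varepsilon$ becomes the meridian, and keep the name $g$ for the resulting equivalence. Then $T'$ becomes $T_\mu$, so $g+\bar g$ factors through $T_\mu\oplus T_\mu$ as an ungraded morphism.

On $T_\mu$ both $\partial_1$ and $\partial_3$ are acyclic. By \eqref{eq:X}, $X(T_\mu)$ is acyclic modulo $(U,V)$, and hence contractible after localizing at this ideal. It follows that $r\,X(g+\bar g)\sim0$ for some $r\in\R$ with constant term 1. Taking the component of Alexander degree zero gives $X(g+\bar g)\sim0$. So, for the dual knots, $\Lambda(\bar g)=\Lambda(g)$. By Theorem \ref{thm:exact}, $\Lambda(g)$ is an equivalence of their involutive knot data.
\end{proof}

\subsection{Knots of infinite order}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $Y'=S^3_0(4_1)$, and let $Y''$ be the $(0,0)$-surgery on the Whitehead link. By \cite[Section 8]{OSabs}, each has $\HF$ supported in its torsion $\Spinc$ structure, with dimension two in each of two adjacent degrees. Also $HF_{\mathrm{red}}(Y')=\F$ and $HF_{\mathrm{red}}(Y'')=0$. Let $\Phi$ be the endomorphism of $\HF$ given by the coefficient of $U$ in the differential of $CF^-$. It has rank 1 for $Y'$ and rank 0 for $Y''$. Put
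\[
Z_1=Y'\sharp Y',\qquad Z_2=Y'\sharp Y''.
\]
Then $\HF(Z_1)\cong\HF(Z_2)$ as relatively graded spaces, while $\Phi$ has rank 6 on the first and rank 4 on the second. Let $K_i=S^1\times\{pt\}\subset(S^1\times S^2)\sharp Z_i$.

On $C_i^w$, the map $\iota_{K_i}^2$ moves the basepoint once around $K_i$. By \cite[Theorem D]{Zgraph}, it is homotopic to $\mathbf{id}+\Phi A_{K_i}$, where $A_{K_i}$ is the homology action. So $\mathbf{id}+\iota_{K_i}^2$ has rank 6 on $H_*(C_1^w)$ and rank 4 on $H_*(C_2^w)$. The pairs $(C_i,\iota_{K_i})$ are therefore inequivalent.

We claim that $\iota_{Z_i}$ makes $\HF(Z_i)$ a free $\F[\mathbb Z_2]$-module. Apply (B2) and Theorem \ref{thm:exact} to the unknot and $4_1$. They identify one graded piece of $\HF(Y')$ with the span of the cycles $x,d\in CFK_\R(S^3,4_1)$, which is free. The other piece is its dual, because $Y'\cong-Y'$ and orientation reversal dualizes the involution \cite[Section 4]{HM}. The claim follows, since the involution of a connected sum is the tensor product of the involutions \cite[Theorem 1.1]{HMZ}.

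Now $N_i\simeq T_\mu\otimes\HF(Z_i)$, and $H_*\Mor(T_\mu,T_\mu)=\F[\theta]/(\theta^2)$, where $\theta$ has degree $-1$ and is invariant under conjugation. If $\iota_\mu$ is the involution of $T_\mu$, we can write
\[
\iota_{M_i}\sim(P+\theta Q)\circ(\iota_\mu\otimes\mathbf{id})
\]
with endomorphisms $P,Q$ of $\HF(Z_i)$ of degrees 0 and 1. Applying (B2) to $\Mor(T_0,N_i)$ identifies $P$ with $\iota_{Z_i}$. Applying it to $\Mor(T_\mu,N_i)$ gives $(P+\theta Q)^2=\mathbf{id}$, that is, $[P,Q]=0$. By freeness, $Q=[P,Q']$ for some $Q'$ of degree 1, and conjugating by $\mathbf{id}+\theta Q'$ removes $Q$. So the involutive bordered module of $K_i$ depends only on the graded $\F[\mathbb Z_2]$-module $\HF(Z_i)$. These two modules are free and have the same graded dimension, so they are isomorphic.
\end{proof}

\end{document}
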